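\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\par\vskip2mm\noindent{\itshape\bfseries #1}\quad}

\begin{document}
\title[Compressible Navier-Stokes/Cahn-Hilliard system]{Global well-posedness of the two-dimensional compressible Navier-Stokes/Cahn-Hilliard system with large data and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Compressible Navier-Stokes equations; Cahn-Hilliard equation; global strong solutions; vacuum; strict separation}
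\thanks{{\it AMS Subject Classification}: 35Q35, 76N10, 76T06}

\begin{abstract}
We study the compressible Navier-Stokes/Cahn-Hilliard system with the Flory-Huggins potential on the two-dimensional torus. The shear viscosity is an arbitrary smooth positive function of the phase variable, the bulk viscosity is $\rho^\beta$, and the pressure is $\rho^\gamma$. For all $\beta>1$ and $\gamma>1$, we first show that on every finite time interval the density is bounded and the phase variable is strictly separated from the pure states, with constants independent of any lower bound for the density. We then construct a global strong solution for arbitrarily large initial data, which may contain vacuum. Finally, we prove that this solution is unique. To our knowledge, this is the first global well-posedness theorem for this system with large data in more than one space dimension.
\end{abstract}
\maketitle

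\section{Introduction}
A diffuse interface model replaces the surface between two fluids by a thin layer, across which a phase variable changes continuously. When each constituent conserves its mass, this variable obeys a Cahn-Hilliard equation. If the mixture is compressible, the density appears as a weight both in that equation and in the chemical potential, and the weight may concentrate or vanish.

We consider the compressible Navier-Stokes/Cahn-Hilliard (NSCH) system of Abels and Feireisl \cite{AF}, a variant of the model of Lowengrub and Truskinovsky \cite{LT}:
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho\partial_tu+\rho(u\cdot\nabla)u=\dv\Sigma,\\
\rho\partial_t\chi+\rho u\cdot\nabla\chi=\Delta\mu,\\
\rho\mu=-\Delta\chi+\rho F'(\chi)
\end{cases}
\end{equation}
in $Q_T=\Omega\times(0,T)$, where $\Omega=\mathbb R^2/\mathbb Z^2$. The unknowns are the density $\rho\ge0$, the velocity $u$, the phase variable $\chi$ and the chemical potential $\mu$. The stress tensor is
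\[
\Sigma=2\eta(\chi)\mathbb Du+\big(\lambda(\rho)\dv u-P(\rho)\big)\mathbb I-\mathbb K,\qquad
\mathbb K=\nabla\chi\otimes\nabla\chi-\tfrac12|\nabla\chi|^2\mathbb I,
\]
with $\mathbb Du=\frac12(\nabla u+\nabla u^T)$. Throughout, we assume
\begin{equation}\label{coef}
\eta\in C^\infty([-1,1]),\quad \eta\ge\eta_*>0,\qquad \lambda(\rho)=\rho^\beta,\quad P(\rho)=\rho^\gamma,\qquad \beta>1,\quad\gamma>1.
\end{equation}
The initial condition is
\begin{equation}\label{ic}
(\rho,u,\chi)(\cdot,0)=(\rho_0,u_0,\chi_0)\quad\text{in }\Omega,
\end{equation}
and $F$ is the Flory-Huggins potential
\begin{equation}\label{FH}
F(s)=\Phi(s)-\frac{\theta_0}2s^2,\qquad \Phi(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad 0<\theta<\theta_0.
\end{equation}
Testing $\eqref{sys}_2$ by $u$ and $\eqref{sys}_3$ by $\mu$ shows that smooth solutions satisfy
\begin{equation}\label{energy}
\ddt\int_\Omega\Big(\frac12\rho|u|^2+\frac{P}{\gamma-1}+\frac12|\nabla\chi|^2+\rho F(\chi)\Big)\mathrm dx
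+\int_\Omega\big(2\eta|\mathbb Du|^2+\lambda(\dv u)^2+|\nabla\mu|^2\big)\mathrm dx=0.
\end{equation}

Global weak solutions of the compressible NSCH system were constructed in \cite{AF} for regular potentials. Basari\'c and Giorgini \cite{BG} extended this to \eqref{FH}, and showed that $|\chi|<1$ a.e.\ on $\{\rho>0\}$. Kotschote and Zacher \cite{KZ} obtained local strong solutions for the model of \cite{LT}. Global strong solutions are known in one dimension (see \cite{CHMS}, and the result of Ding, Li, Yan and Zheng with vacuum described in \cite{LYZ1}) and near a pure phase in three dimensions \cite{CHS}. Most recently, Li, Yin and Zheng proved local well-posedness with vacuum \cite{LYZ1} and blow-up criteria \cite{LYZ2} in three dimensions, for constant viscosities and the Landau potential. The multidimensional analogue of the one-dimensional global theory is recorded as open in \cite{LYZ1}. We know of no global strong solution with large data in two or more dimensions, for any viscosity law.

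For a single fluid, the large-data theory in two dimensions goes back to Vaigant and Kazhikhov \cite{VK}, who took a constant shear viscosity and $\lambda=\rho^\beta$ with $\beta>3$. Jiu, Wang and Xin \cite{JWX} allowed vacuum. Building on Perepelitsa \cite{P}, Huang and Li \cite{HL} reached $\beta>4/3$. Fan, Jiang, Li and L\"u \cite{FJLL} recently covered all $\beta>1$, and the endpoint $\beta=1$ is treated in \cite{FHL,LLY}. The shear viscosity is constant in all these works.

Three obstacles prevent a direct application of this theory to \eqref{sys}. First, the capillary stress has to be controlled before the density is known to be bounded, although the phase equation has $\rho$ and $1/\rho$ as coefficients. Second, since $\eta$ depends on $\chi$, the Vaigant-Kazhikhov transport identity acquires a source term containing the material derivative of $\chi$, which is not controlled by \eqref{energy}. Third, $F'$ is singular, and the factor $\rho$ in front of it switches off its repulsive effect on the vacuum set.

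Our starting point is the method that Li and Ye \cite{LY} devised for the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system (see \cite{GT} for the Cahn-Hilliard counterpart of that system). They estimate the force $\Delta\chi\nabla\chi$ as a single object, substituting the phase equation for $\Delta\chi$. They also differentiate the density-weighted phase equation in time, and remove the resulting derivatives of $\rho$ by the continuity equation and integration by parts. In this way only the upper and lower bounds of the density enter their estimates. We show that for \eqref{sys} the same two devices need only one Lebesgue norm of the density, and that this norm enters with a power small enough to be absorbed by the bulk viscosity. Our results are the following.
\begin{enumerate}[(i)]
\item {\bf(Density bound and strict separation)} On any finite time interval, smooth solutions satisfy $\rho\le C$ and $|\chi|\le1-\delta$, where $C$ and $\delta>0$ do not depend on $\inf\rho_0$.
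\item {\bf(Global strong solutions)} For compatible data $(\rho_0,u_0,\chi_0)\in W^{1,q}\times H^2\times H^3$ of any size, with $q>2$, $\rho_0\ge0$ and $|\chi_0|<1$, there is a global strong solution. It is strictly separated everywhere, including the vacuum set. If the data are smooth and $\rho_0>0$, it is smooth for all time.
\item {\bf(Uniqueness)} Strong solutions are unique, with or without vacuum.
\end{enumerate}

\begin{Remark}
No restriction is placed on the ratio $\max\eta/\min\eta$. The results also hold for the Landau potential; see Appendix \ref{appB}. We do not treat $\beta\le1$, constant bulk viscosity or physical boundaries, and our bounds depend on the length of the time interval.
\end{Remark}

Section 2 fixes the notation and recalls some inequalities. Section 3 proves (i) (Theorem \ref{Th3}), Section 4 proves (ii) (Theorem \ref{Th4}), and Section 5 proves (iii) (Theorem \ref{Th5}). The local theory for smooth solutions is given in Appendix \ref{appA}.

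\section{Preliminaries}
We write $\int f=\bar f=\int_\Omega f\,\mathrm dx$, denote the norm of $L^r(\Omega)$ by $\|\cdot\|_r$, and put $\|\cdot\|=\|\cdot\|_2$. Repeated indices are summed. The material derivative is $\dot f=\Dt f=\partial_tf+u\cdot\nabla f$. The operator $\Delta^{-1}$ acts on functions of zero mean, and $\mathcal R_{ij}=\Delta^{-1}\partial_i\partial_j$ is bounded on $L^r$ for $1<r<\infty$. We set $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\curl u=\partial_1u_2-\partial_2u_1$, and
\[
S(v)=2\mathbb Dv-(\dv v)\mathbb I,\qquad S=S(u).
\]
Integration by parts gives $\|S(v)\|^2=2\|\nabla v\|^2$ and $2\|\mathbb Dv\|^2\ge\|\nabla v\|^2$.

The total mass is conserved. We take it equal to one, since another positive value only changes the constants. Then $\rho\,\mathrm dx$ is a probability measure, and we write
\[
\langle f\rangle=\int\rho f,\qquad [f]_r=\Big(\int\rho|f|^r\Big)^{1/r}.
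\]
The quantity $[f]_r$ is nondecreasing in $r>0$, and $[\rho]_1\ge1$. The number $\chi_*=\langle\chi\rangle$ is also conserved.

\begin{Lemma}\label{Lw}
Let $\rho\ge0$ and $\int\rho=1$. For $1\le r<\infty$, with constants depending on $\|\rho\|_\gamma$,
\begin{equation}\label{poin}
\|f-\langle f\rangle\|_{H^1}\le C\|\nabla f\|,\qquad [f]_r\le C_r\|f\|_{H^1}.
\end{equation}
Moreover,
\begin{equation}\label{weight}
\|\rho f\|_r\le[\rho]_k^{1-1/r}[f]_{k^2}\qquad\text{for }1\le r\le k.
\end{equation}
\end{Lemma}
\begin{proof}
For \eqref{poin}, use Sobolev's inequality together with $|\langle f\rangle-\bar f|\le\|\rho\|_\gamma\|f-\bar f\|_{\gamma'}$ and $[f]_r^r\le\|\rho\|_\gamma\|f\|_{r\gamma'}^r$. For \eqref{weight}, H\"older's inequality for $\rho\,\mathrm dx$ gives $\int\rho\,\rho^{r-1}|f|^r\le[\rho]_k^{r-1}[f]^r_{rk/(k-r+1)}$, and $rk/(k-r+1)\le k^2$.
\end{proof}

\begin{Lemma}[cf.\ \cite{BKM,CLMS,HL}]\label{Lstd}
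Let $2\le r<\infty$ and $2<q<\infty$. With $C$ independent of $r$,
\begin{gather}
\|f\|_r\le C\sqrt r\,\|f\|^{2/r}\|f\|_{H^1}^{1-2/r},\label{GN}\\
\Big|\int f\det\nabla v\Big|\le C\|\nabla f\|\,\|\nabla v\|^2,\label{jac}\\
\|\nabla v\|_\infty\le C_q\big(\|\dv v\|_\infty+\|\curl v\|_\infty\big)\ln(e+\|\nabla^2v\|_q)+C_q(1+\|\nabla v\|).\label{BKM}
\end{gather}
\end{Lemma}
Expanding the exponential and using \eqref{GN}, we see that $\int e^{N|f|}$ is bounded in terms of $N$ and $\|f\|_{H^1}$.

\begin{Lemma}[cf.\ \cite{FJLL}]\label{Lthree}
For $0<\kappa\le\frac12$, we have $\|f\|_\infty\le C_\kappa\|f\|^{\kappa/2}\|f\|_{H^1}^{1-3\kappa/2}\|f\|_{W^{1,4}}^{\kappa}$.
\end{Lemma}
\begin{proof}
The Gagliardo-Nirenberg inequality gives $\|f\|_\infty\le C_\kappa\|f\|_r^{1-\kappa}\|f\|_{W^{1,4}}^\kappa$ for $r=4(1-\kappa)/\kappa$. Now apply \eqref{GN}.
\end{proof}

The last lemma differentiates a density-weighted equation in time without producing any derivative of $\rho$. For the momentum equation this computation is due to Hoff \cite{H}.
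\begin{Lemma}\label{Ltr}
Let all functions be smooth, and let $\eqref{sys}_1$ hold. If $\rho f=\dv V$, then
\[
\rho\dot f=\dv\big(\dot V+V\dv u-(V\cdot\nabla)u\big).
\]
\end{Lemma}
\begin{proof}
The left side equals $\partial_t(\rho f)+\dv(\rho fu)$. Expanding the right side gives $\partial_t\dv V+\dv(u\dv V)$.
\end{proof}

\section{Upper bound of the density and strict separation}
In this section we derive the main a priori estimate.
\begin{Theorem}\label{Th3}
Assume \eqref{coef} and \eqref{FH}. Let $(\rho,u,\chi,\mu)$ be a smooth solution of \eqref{sys} on $\Omega\times[0,T]$ with $\rho>0$, $|\chi|<1$ and $\int\rho_0=1$. Suppose that $T\le T_1$ and
\[
\|\rho_0\|_\infty+\|u_0\|_{H^1}+\|\nabla\chi_0\|+\|\nabla\mu(0)\|+\|\sqrt{\rho_0}\,\dot u(0)\|+(1-|\chi_*|)^{-1}\le M_0.
\]
Then there are $C,\delta>0$, depending only on $M_0$, $T_1$, $\eta$, $\beta$, $\gamma$, $\theta$, $\theta_0$, such that $|\chi|\le1-\delta$ in $Q_T$ and
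\begin{equation}\label{main}
\sup_{[0,T]}\big(\|\rho\|_\infty+\|u\|_{H^1}+\|\sqrt\rho\,\dot u\|+\|\nabla\chi\|_\infty+\|\mu\|_{H^1}\big)
+\int_0^T\big(\|\dot u\|_{H^1}^2+\|\dot\chi\|_{H^1}^2\big)\dt\le C.
\end{equation}
\end{Theorem}

\begin{Remark}
Step 1 below follows \cite{BG,MZ}, and Step 2 carries out the method of \cite{LY}. Step 3 uses the transport identity of \cite{VK}, which must here be coupled with Step 2. Step 4 combines exponential integrability and truncation, two known tools for separation at constant density \cite{GGM,GP}, in a form that tolerates vacuum. Steps 5 and 6 adapt to a variable shear viscosity the logarithmic estimate of \cite{HL,P} and the idea of \cite{FJLL} of bounding the effective viscous flux by interpolation between three norms.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{Th3}.} We proceed in six steps. Set
\[
h=F'(\chi)-\mu,\qquad \nu=2\eta+\lambda,\qquad G=\nu\dv u-P.
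\]
Equation $\eqref{sys}_4$ reads $\Delta\chi=\rho h$, so that $\dv\mathbb K=\Delta\chi\nabla\chi=\rho h\nabla\chi$. The momentum equation becomes
\begin{equation}\label{flux}
\rho\dot u=\nabla G+\nabla^\perp(\eta\omega)+J-\rho h\nabla\chi,\qquad J_i=2(\partial_j\eta\,\partial_iu_j-\partial_i\eta\,\dv u),
\end{equation}
and $|J|\le C|\nabla\chi||\nabla u|$. Since $\langle\dot u\rangle=\langle\dot\chi\rangle=0$, the energy bound and \eqref{poin} give
\begin{equation}\label{dots}
\|\dot u\|_{H^1}\le C\|\nabla\dot u\|,\qquad\|\dot\chi\|_{H^1}\le C\|\nabla\dot\chi\|.
\end{equation}

\step{Step 1. Energy and chemical potential.}
Let
\[
a^2=1+\|\nabla\mu\|^2,\qquad \cD^2=a^2+\|\nabla u\|^2+\int\lambda(\dv u)^2.
\]
By \eqref{energy} and \eqref{poin},
\begin{equation}\label{basic}
\sup_{[0,T]}\big(\|\sqrt\rho\,u\|+\|\rho\|_\gamma+\|\chi\|_{H^1}\big)+\int_0^T\cD^2\dt\le C,\qquad\|u\|_{H^1}\le C\cD.
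\end{equation}
With $\tilde\mu=\mu+\theta_0\chi$, equation $\eqref{sys}_4$ takes the form
\begin{equation}\label{ell}
-\Delta\chi+\rho\Phi'(\chi)=\rho\tilde\mu.
\end{equation}
We test it by $\chi-\chi_*$. Since $\langle\chi-\chi_*\rangle=0$,
\[
\int\rho\Phi'(\chi)(\chi-\chi_*)\le\int\rho(\tilde\mu-\langle\tilde\mu\rangle)(\chi-\chi_*)\le C\|\nabla\tilde\mu\|\le Ca.
\]
As $|\chi_*|\le1-1/M_0$, we have $|\Phi'(s)|\le C\Phi'(s)(s-\chi_*)+C$ on $(-1,1)$. Hence $|\langle\tilde\mu\rangle|=|\langle\Phi'(\chi)\rangle|\le Ca$. Next, for $r\ge2$, we test \eqref{ell} by $|\Phi'(\chi)|^{r-2}\Phi'(\chi)$. This is an increasing function of $\chi$, so $[\Phi'(\chi)]_r\le[\tilde\mu]_r$. Since $h=\Phi'(\chi)-\tilde\mu$, Lemma \ref{Lw} yields
\begin{equation}\label{mu}
\|\mu\|_{H^1}\le Ca,\qquad[h]_r\le C_ra\quad(r<\infty).
\end{equation}

\step{Step 2. Higher-order estimate for the phase.}
Fix $k\ge3$ and put $X=\sup_{[0,T]}[\rho]_k\ge1$. In Steps 2 and 3 the constants may depend on $k$. From $\Delta\chi=\rho h$, $\Delta\mu=\rho\dot\chi$, Lemma \ref{Lw}, \eqref{dots} and \eqref{mu}, we get
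\begin{equation}\label{Xb}
\|\nabla\chi\|_{H^1}\le CX^{1/2}a,\qquad\|\nabla\chi\|_\infty\le C\|\Delta\chi\|_3\le CX^{2/3}a,\qquad\|\Delta\mu\|\le CX^{1/2}\|\nabla\dot\chi\|.
\end{equation}
Note that $\Dt\nabla f=\nabla\dot f-\nabla u_j\,\partial_jf$. Lemma \ref{Ltr} with $V=\nabla\chi$ therefore gives
\[
\rho\big(F''(\chi)\dot\chi-\dot\mu\big)=\Delta\dot\chi-\dv(S\nabla\chi).
\]
On the other hand,
\[
\frac12\ddt\|\nabla\mu\|^2=\int\nabla\mu\cdot\nabla\dot\mu-\frac12\int S\nabla\mu\cdot\nabla\mu
=-\int\rho\dot\chi\dot\mu-\frac12\int S\nabla\mu\cdot\nabla\mu.
\]
Eliminating $\rho\dot\mu$, we obtain
\begin{equation}\label{CHid}
\frac12\ddt a^2+\|\nabla\dot\chi\|^2+\int\rho\Phi''(\chi)\dot\chi^2
=\theta_0\int\rho\dot\chi^2+\int S\nabla\chi\cdot\nabla\dot\chi-\frac12\int S\nabla\mu\cdot\nabla\mu=\sum_{i=1}^3I_i.
\end{equation}
The singular term on the left is nonnegative. By $\eqref{sys}_3$, \eqref{GN} and \eqref{Xb},
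\begin{align*}
|I_1|&=\theta_0\Big|\int\nabla\mu\cdot\nabla\dot\chi\Big|\le Ca\|\nabla\dot\chi\|,\\
|I_2|&\le C\cD\|\nabla\chi\|_\infty\|\nabla\dot\chi\|\le CX^{2/3}\cD a\|\nabla\dot\chi\|,\\
|I_3|&\le C\cD\|\nabla\mu\|\,\|\Delta\mu\|\le CX^{1/2}\cD a\|\nabla\dot\chi\|.
\end{align*}
Consequently,
\begin{equation}\label{CH}
\ddt a^2+\|\nabla\dot\chi\|^2\le CX^{4/3}\cD^2a^2.
\end{equation}
Gr\"onwall's inequality would give a bound exponential in $X$, which is of no use at this stage. Instead we divide by $a^2$, integrate, and use $a\le\cD$:
\begin{equation}\label{L1}
\int_0^T\|\nabla\dot\chi\|\dt\le\Big(\int_0^T\frac{\|\nabla\dot\chi\|^2}{a^2}\dt\Big)^{1/2}\Big(\int_0^Ta^2\dt\Big)^{1/2}\le CX^{2/3}.
\end{equation}

\step{Step 3. Integrability of the density.}
Let $p\ge\max\{2,2/(\beta-1)\}$ and $k=\beta p$. Then $k\ge p+2$ and $1+1/p<\beta$. Define
\[
\Theta=2\eta(\chi)\ln\rho+\rho^\beta/\beta,\qquad\xi=\Delta^{-1}\dv(\rho u).
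\]
The continuity equation gives $\dot\Theta=-G-P+2\eta'(\chi)\dot\chi\ln\rho$. Applying $\Delta^{-1}\dv$ to \eqref{flux} and adding, we find
\begin{equation}\label{VK}
\Dt(\Theta+\xi)+P=\sum_{i=1}^4W_i,
\end{equation}
where
\begin{align*}
W_1&=u_i\mathcal R_{ij}(\rho u_j)-\mathcal R_{ij}(\rho u_iu_j),&W_2&=\Delta^{-1}\dv(J-\rho h\nabla\chi),\\
W_3&=-\bar G,&W_4&=2\eta'(\chi)\dot\chi\ln\rho.
\end{align*}
We estimate these terms in the norm $[\cdot]_p$, using
\[
[f]_p\le\|\rho\|_{p+1}^{1/p}\|f\|_{p+1}\le X^{1/p}\|f\|_{p+1}.
\]
By \eqref{weight}, \eqref{basic}, \eqref{mu} and \eqref{Xb},
\begin{align*}
\|W_1\|_{p+1}&\le C\|u\|_{(p+1)(p+2)}\|\rho u\|_{p+2}+C\|\rho|u|^2\|_{p+1}\le CX\cD^2,\\
\|W_2\|_{p+1}&\le C\|J\|+C\|\rho h\nabla\chi\|\le CX^{2/3}a\cD+CX^{1/2}[h]_{2k^2}[\nabla\chi]_{2k^2}\le CX\cD^2.
\end{align*}
Since $\int\rho^\beta=[\rho]_{\beta-1}^{\beta-1}\le X^{\beta-1}$, we have
\[
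|W_3|\le\int P+\Big(\int\nu\Big)^{1/2}\Big(\int\nu(\dv u)^2\Big)^{1/2}\le CX^{(\beta-1)/2}\cD.
\]
Finally, $\rho|\ln\rho|^{2p}\le C(1+\rho^{1+2p/3})$, so that
\[
[W_4]_p\le C[\dot\chi]_{2p}[\ln\rho]_{2p}\le CX^{1/3}\|\nabla\dot\chi\|.
\]
By \eqref{L1}, the time integral of the last expression is at most $CX$.

The energy also controls $\xi$. With $1/r=1/2+1/(p+1)$, Sobolev's inequality gives
\[
\|\xi\|_{p+1}\le C\|\rho u\|_r\le C\|\sqrt\rho\,u\|\,\|\sqrt\rho\|_{p+1}\le CX^{1/2},
\]
and hence $[\xi]_p\le CX$. Multiply \eqref{VK} by $\rho(\Theta+\xi)_+^{p-1}$ and integrate. As $P\ge0$ and $\Theta_+(\cdot,0)\le C$,
\[
\sup_{[0,T]}[(\Theta+\xi)_+]_p\le CX+\sum_{i=1}^4\int_0^T[W_i]_p\dt\le C\big(X^{1+1/p}+X^{(\beta-1)/2}\big).
\]
Now $\rho^\beta/\beta\le1+(\Theta+\xi)_++|\xi|$ pointwise, and $[\rho^\beta]_p=[\rho]_k^\beta$. Thus
\[
X^\beta\le C\big(X^{1+1/p}+X^{(\beta-1)/2}\big).
\]
Both exponents on the right are smaller than $\beta$, so $X\le C$.

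We may now apply Gr\"onwall's inequality to \eqref{CH}. Since $p$ is arbitrarily large, \eqref{weight}, \eqref{mu} and \eqref{Xb} give, for every $r<\infty$,
\begin{equation}\label{phase}
\sup_{[0,T]}\big(\|\rho\|_r+\|\mu\|_{H^1}+\|\nabla\chi\|_\infty+[h]_r+\|\rho h\|_r\big)+\int_0^T\|\dot\chi\|_{H^1}^2\dt\le C_r.
\end{equation}

\step{Step 4. Strict separation.}
Fix a time. For $\ell>0$ let $s=\tanh(\ell/\theta)$, so that $\Phi'(s)=\ell$ and $1-s\ge e^{-2\ell/\theta}$. We take $\ell$ large enough that $s\ge(1+\chi_*)/2$. Put
\[
w=(\chi-s)_+,\qquad g=\rho(\tilde\mu-\ell)_+.
\]
By Kato's inequality and \eqref{ell}, $-\Delta w\le g$ in the sense of distributions. In particular $\|\nabla w\|^2\le\|g\|\|w\|$. The Green function of $\Omega$ belongs to $L^2$, and it becomes nonnegative after adding a constant. Therefore
\[
\|w\|_\infty\le\bar w+C\|g\|.
\]

To estimate $\bar w$, we use the conservation of $\chi_*$. From $\langle1+\chi\rangle=1+\chi_*$ we get
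\[
\int_{\{w=0\}}\rho\ge1-\frac{1+\chi_*}{1+s}\ge\frac{1-\chi_*}4.
\]
Hence $\frac14(1-\chi_*)\langle w\rangle\le[w-\langle w\rangle]_1\le C\|\nabla w\|$, and \eqref{poin} gives $\|w\|\le C\|\nabla w\|$. It follows that $\|w\|\le C\|g\|$, and so $\|w\|_\infty\le C\|g\|$, with $C$ independent of $\ell$.

By \eqref{phase} and the comment after Lemma \ref{Lstd}, $\int e^{12\tilde\mu/\theta}\le C$. Since $x_+\le Ce^{3x/\theta}$, we conclude that
\[
\|w\|_\infty\le C\|\rho\|_4\|(\tilde\mu-\ell)_+\|_4\le Ce^{-3\ell/\theta}.
\]
Fix $\ell$ so large that the right side is at most $\delta:=\frac12e^{-2\ell/\theta}$. Then $\chi\le s+\delta\le1-\delta$. The lower bound follows by applying the argument to $(-\chi,-\mu)$.

\step{Step 5. Velocity estimates in terms of the maximal density.}
Let $R=\sup_{Q_T}\rho\ge1$. From now on $K$ denotes an exponent that depends only on $\beta$ and $\gamma$ and may increase from line to line. Put $\sigma=\eta+\lambda$ and $\Pi=\sigma\dv u-P=G-\eta\dv u$, so that $\Sigma=\eta S+\Pi\mathbb I-\mathbb K$. Define
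\[
A^2=1+\int\Big(\frac\eta2|S|^2+\frac{\Pi^2}\sigma\Big),\qquad B=\|\sqrt\rho\,\dot u\|,\qquad V^2=|\nabla u|^2+\frac{G^2}\nu+P^2.
\]
Since $\sigma\le\nu\le2\sigma$, and $\rho$ is bounded in every $L^r$ with $r<\infty$,
\begin{equation}\label{A}
\|V\|+|\bar G|\le CA,\qquad\|G\|\le CR^{\beta/2}A,\qquad\int_0^TA^2\dt\le C\int_0^T\cD^2\dt\le C.
\end{equation}
Taking the divergence and the curl of \eqref{flux}, and using \eqref{phase}, we get
\begin{equation}\label{CZ}
\|\nabla G\|_r+\|\nabla(\eta\omega)\|_r\le C_r\big(\|\rho\dot u\|_r+\|\nabla u\|_r+1\big),\qquad1<r<\infty.
\end{equation}
In particular,
\begin{equation}\label{H1}
\|G\|_{H^1}+\|\eta\omega\|_{H^1}\le C(R^{1/2}B+A).
\end{equation}
Let $0<\varepsilon\le\frac12$ and $\alpha=2\varepsilon/\beta$. H\"older's inequality, \eqref{GN} and \eqref{A} give
\[
\|G^2/\nu\|\le C\|G/\sqrt\nu\|^{1-\alpha}\|G\|_{2(1+\alpha)/\alpha}^{1+\alpha}
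\le C_\varepsilon A^{1-\alpha}\|G\|^\alpha\|G\|_{H^1}\le C_\varepsilon R^\varepsilon A\|G\|_{H^1}.
\]
Also $\|\omega\|_4^2\le CA\|\eta\omega\|_{H^1}$ and $|\dv u|\le C(|G|/\sqrt\nu+P)$. The div-curl estimate in $L^4$ then yields
\begin{equation}\label{V4}
\|V\|_4^2\le C_\varepsilon R^\varepsilon A(R^{1/2}B+A).
\end{equation}

We test the momentum equation by $\dot u$:
\[
B^2+\frac12\int\eta S:S(\dot u)+\int\Pi\dv\dot u=-\int\rho h\nabla\chi\cdot\dot u.
\]
By \eqref{phase}, the right side is at most $CB$. On the left we use
\begin{gather*}
S(\dot u)=\dot S+O(|\nabla u|^2),\qquad\dv\dot u=\Dt\frac{\Pi+P}\sigma+(\dv u)^2-2\det\nabla u,\\
\Pi\,\Dt\frac\Pi\sigma=\frac12\Dt\frac{\Pi^2}\sigma-\frac{\Pi^2\dot\sigma}{2\sigma^2},\qquad
|\dot\sigma|\le C\sigma(|\dot\chi|+|\nabla u|),\qquad\dot P=-\gamma P\dv u,
\end{gather*}
together with $\int\Dt f=\ddt\int f-\int f\dv u$. We also have $|\Pi||\dv u|\le(\Pi^2+|\Pi|P)/\sigma\le CV^2$. Writing $\Pi=G-\eta\dv u$ in the determinant term, we arrive at
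\[
\frac12\ddt A^2+B^2\le2\int G\det\nabla u+C\int(|\nabla u|+|\dot\chi|)V^2+CB.
\]
By \eqref{jac}, the first integral is at most $CA^2\|\nabla G\|$. The second is at most
\[
CA\|V\|_4^2+C\|\dot\chi\|_4A\|V\|_4\le CA\|V\|_4^2+CA^2\|\nabla\dot\chi\|^2.
\]
Inserting \eqref{H1} and \eqref{V4}, and using Young's inequality, we obtain
\begin{equation}\label{dA}
\ddt A^2+B^2\le C_\varepsilon R^{1+2\varepsilon}A^4+C\|\nabla\dot\chi\|^2A^2.
\end{equation}
After division by $A^2$, \eqref{phase} and \eqref{A} give $\int_0^TB^2A^{-2}\dt\le C_\varepsilon R^{1+2\varepsilon}$. Set $y=(A^4+B^2)^{1/4}\ge1$. The Cauchy-Schwarz inequality and \eqref{A} imply
\begin{equation}\label{y2}
\int_0^Ty^2\dt\le\int_0^T(A^2+B)\dt\le C_\varepsilon R^{1/2+\varepsilon}.
\end{equation}

Next we apply Lemma \ref{Ltr} to each row of $\rho\dot u=\dv\Sigma$ and test by $\dot u$:
\[
\frac12\ddt B^2+\int\dot\Sigma:\nabla\dot u\le C\int|\Sigma||\nabla u||\nabla\dot u|.
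\]
Since $\nabla\chi$ is bounded, $|\Dt\mathbb K|\le C(|\nabla\dot\chi|+|\nabla u|)$. Thus $\dot\Sigma=\eta S(\dot u)+\sigma(\dv\dot u)\mathbb I+\mathcal E$, where
\[
|\mathcal E|+|\Sigma||\nabla u|\le CR^K\big(1+|\nabla u|^2+|\dot\chi||\nabla u|+|\nabla\dot\chi|\big).
\]
It follows that
\[
\ddt B^2+\eta_*\|\nabla\dot u\|^2\le CR^K\Big(1+\|\nabla u\|_4^4+\|\nabla\dot\chi\|^2(1+\|\nabla u\|_4^2)\Big).
\]
Now take $\varepsilon=\frac12$ in \eqref{V4} and \eqref{dA}. The former gives $\|\nabla u\|_4^2\le CRAy^2$. Adding $2A^2$ times the latter, we find
\[
\ddt y^4+\eta_*\|\nabla\dot u\|^2\le CR^K\big(A^2+\|\nabla\dot\chi\|^2\big)y^4.
\]
We divide by $y^4$ and integrate. With $z=y+y^{-2}\|\nabla\dot u\|$, the result and \eqref{y2} give
\begin{equation}\label{z2}
\sup_{[0,T]}\ln y+\int_0^Tz^2\dt\le CR^K.
\end{equation}

\step{Step 6. The upper bound.}
We first estimate $\rho\dot u$ in $L^4$ by a logarithmic interpolation, in the manner of Desjardins \cite{D}. For $r\ge4$ and $\vartheta=\frac12+\frac1{r-2}$, H\"older's inequality, \eqref{GN} and \eqref{dots} give
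\[
\|\rho\dot u\|_4\le R^{1/2}B^{1-\vartheta}\|\sqrt\rho\,\dot u\|_r^\vartheta\le CR\sqrt r\,y^2z^\vartheta.
\]
Choose $r=4+\ln z$. Then $z^\vartheta\le ez^{1/2}$, and \eqref{z2} shows that
\[
r=4+\ln y+\ln(z/y)\le CR^Kz/y.
\]
Hence $\|\rho\dot u\|_4\le CR^Ky^{3/2}z$. Together with \eqref{A}--\eqref{V4}, this yields
\[
\|G\|\le CR^{\beta/2}y,\qquad\|G\|_{H^1}\le CR^{1/2}y^2,\qquad\|G\|_{W^{1,4}}\le CR^Ky^{3/2}z.
\]
By Lemma \ref{Lthree}, $\|G\|_\infty\le C_\kappa R^{1/2+K\kappa}y^{2-\kappa}z^\kappa$. H\"older's inequality in time, \eqref{y2} and \eqref{z2} then give
\begin{equation}\label{Ginf}
\int_0^T\|G\|_\infty\dt\le C_{\varepsilon,\kappa}R^{1+\varepsilon+K\kappa},
\end{equation}
where $K$ does not depend on $\varepsilon$ or $\kappa$.

Along particle paths,
\[
\Dt\rho^\beta=-\beta\frac\lambda\nu(G+P)\le\beta\|G\|_\infty.
\]
Therefore $R^\beta\le M_0^\beta+C_{\varepsilon,\kappa}R^{1+\varepsilon+K\kappa}$. Choosing $\varepsilon$ and $\kappa$ with $\varepsilon+K\kappa<\beta-1$, we obtain $R\le C$. Now \eqref{z2} bounds $y$ in $L^\infty(0,T)$ and $\|\nabla\dot u\|$ in $L^2(0,T)$. With \eqref{dots}, \eqref{basic} and \eqref{phase}, this proves \eqref{main}.\hfill$\Box$

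\section{Existence of global strong solutions}
We now combine Theorem \ref{Th3} with a bound for $\nabla\rho$ and an approximation of the data. Fix $2<q<\infty$.
\begin{Definition}\label{Def}
A quadruple $(\rho,u,\chi,\mu)$ is a strong solution of \eqref{sys}, \eqref{ic} on $[0,T]$ if
\begin{align*}
&0\le\rho\in L^\infty(0,T;W^{1,q}),\qquad\partial_t\rho\in L^\infty(0,T;L^q),\\
&u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q})\cap H^1(0,T;H^1),\\
&\chi\in L^\infty(0,T;H^3)\cap H^1(0,T;H^1),\qquad\sup_{Q_T}|\chi|<1,\\
&\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3),
\end{align*}
the equations hold a.e.\ in $Q_T$, and \eqref{ic} holds.
\end{Definition}

\begin{Theorem}\label{Th4}
Assume \eqref{coef} and \eqref{FH}. Let $(\rho_0,u_0,\chi_0)\in W^{1,q}\times H^2\times H^3$ with $\rho_0\ge0$, $\int\rho_0=1$ and $\max|\chi_0|<1$. Denote by $\Sigma_0$ the stress tensor of these data, and suppose that
\begin{equation}\label{comp}
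\Delta\chi_0=\rho_0h_0,\qquad\dv\Sigma_0=\sqrt{\rho_0}\,g_0\qquad\text{for some }h_0\in H^1,\ g_0\in L^2.
\end{equation}
Then, for every $T>0$, the problem \eqref{sys}, \eqref{ic} has a strong solution on $[0,T]$. Moreover:
\begin{enumerate}[(i)]
\item If $\min\rho_0>0$, then $\inf_{Q_T}\rho>0$.
\item If in addition the data belong to $C^\infty(\Omega)$, the solution belongs to $C^\infty(\Omega\times[0,T])$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Condition \eqref{comp} holds automatically when $\min\rho_0>0$. Its first part says that there is an initial chemical potential in $H^1$. Its second part is the usual compatibility condition at vacuum \cite{CCK}. Both are also assumed in the local theory of \cite{LYZ1}, together with a condition on $\Delta\mu_0$ that is not needed here.
\end{Remark}

\noindent{\bf Proof of Theorem \ref{Th4}.} There are three steps.

\step{Step 1. Higher-order estimates.}
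Consider a smooth solution as in Theorem \ref{Th3}. The constants may now also depend on $q$ and $\|\nabla\rho_0\|_q$. By \eqref{H1}, $G$ and $\eta\omega$ are bounded in $L^\infty(0,T;H^1)$. Hence $\nabla u$ is bounded in $L^\infty(0,T;L^r)$ for all $r<\infty$. Put $b=1+\|\dot u\|_{H^1}$, which is bounded in $L^2(0,T)$. From \eqref{CZ},
\[
\|G\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}+\|\dv u\|_\infty+\|\omega\|_\infty\le Cb.
\]
Integrating the continuity equation along particle paths gives
\begin{equation}\label{low}
\inf_{Q_T}\rho\ge C^{-1}\min\rho_0.
\end{equation}

Since $\dv u=(G+P)/\nu$ and $\beta,\gamma>1$,
\begin{equation}\label{gdiv}
|\nabla\dv u|\le C|\nabla G|+C(1+|G|)(1+|\nabla\rho|).
\end{equation}
Set $m=e+\|\nabla\rho\|_q$. Then $\|\nabla^2u\|_q\le Cbm$. Differentiating $\eqref{sys}_1$ in $x$ and using \eqref{BKM}, as in \cite{HL}, we get
\[
m'\le C\|\nabla u\|_\infty m+C\|\nabla^2u\|_q\le Cbm\ln(e+Cbm)\le Cb^2m\ln m.
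\]
Thus $m\le C$, and $u$ is bounded in $L^2(0,T;W^{2,q})$. Taking the $L^2$ norm in \eqref{gdiv}, with $G\in L^{2q/(q-2)}$, bounds $u$ in $L^\infty(0,T;H^2)$.

By strict separation, $h=F'(\chi)-\mu$ is bounded in $L^\infty(0,T;H^1)$. Multiplication by $\rho\in W^{1,q}$ is bounded on $H^1$ and on $W^{1,q}$. The equations $\Delta\chi=\rho h$ and $\Delta\mu=\rho\dot\chi$ therefore give
\[
\|\chi\|_{H^3}\le C,\qquad\|\nabla^2\chi\|_\infty\le C\|\rho h\|_{W^{1,q}}\le C(1+\|\mu\|_{H^3})\le C(1+\|\dot\chi\|_{H^1}).
\]
Finally, $\partial_tu=\dot u-u\cdot\nabla u$, $\partial_t\chi=\dot\chi-u\cdot\nabla\chi$ and $\partial_t\rho=-\dv(\rho u)$. Hence every norm in Definition \ref{Def} is bounded independently of $\min\rho_0$, and
\begin{equation}\label{Lam}
\int_0^T\big(\|\nabla u\|_\infty^2+\|\nabla^2\chi\|_\infty^2\big)\dt\le C.
\end{equation}

\step{Step 2. Smooth data without vacuum.}
Proposition \ref{Ploc} provides a smooth solution on a maximal interval $[0,T^*)$. Suppose $T^*<\infty$. We apply Theorem \ref{Th3} with $T_1=T^*$, and Step 1 with $q=4$, on $[0,T]$ for each $T<T^*$. The resulting bounds, including \eqref{low} and \eqref{Lam}, are uniform in $T$. This contradicts \eqref{blow}. So $T^*=\infty$, which proves the theorem for the data in (ii).

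\step{Step 3. Approximation and passage to the limit.}
Choose smooth $\rho_0^n>0$ of unit mass with $\rho_0^n\to\rho_0$ in $W^{1,q}$. Choose smooth $h^n\to h_0$ in $H^1$ and $g^n\to g_0$ in $L^2$. By \eqref{comp}, $\int\rho_0h_0=0$ and $\int\sqrt{\rho_0}\,g_0=0$. After subtracting from $h^n$ a constant, and from $g^n$ a constant vector times $\sqrt{\rho_0^n}$, both tending to zero, we may assume that
\[
\int\rho_0^nh^n=0,\qquad\int\sqrt{\rho_0^n}\,g^n=0.
\]
Let $\chi_0^n=\bar\chi_0+\Delta^{-1}(\rho_0^nh^n)$. Then $\chi_0^n\to\chi_0$ in $H^3$. For large $n$, the functions $|\chi_0^n|$ stay uniformly below $1$, and $\mu_0^n=F'(\chi_0^n)-h^n$ is bounded in $H^1$.

Let $u_0^n$ be the solution, with the same mean as $u_0$, of the Lam\'e system
\[
\dv\big(2\eta(\chi_0^n)\mathbb Du_0^n+\lambda(\rho_0^n)(\dv u_0^n)\mathbb I\big)=\nabla P(\rho_0^n)+\Delta\chi_0^n\nabla\chi_0^n+\sqrt{\rho_0^n}\,g^n.
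\]
It exists by the Lax-Milgram lemma and is smooth by elliptic regularity. The coefficients converge uniformly and the right side converges in $L^2$. Since $u_0$ solves the limit system, $u_0^n\to u_0$ in $H^1$.

By Step 2, these data generate global smooth solutions, and $\sqrt{\rho_0^n}\,\dot u^n(0)=g^n$. The bounds of Theorem \ref{Th3} and Step 1 are thus uniform in $n$. By the Aubin-Lions lemma, along a subsequence,
\[
\rho^n\to\rho\ \text{ in }C(\overline{Q_T}),\qquad u^n\to u\ \text{ in }C([0,T];W^{1,4}),\qquad\chi^n\to\chi\ \text{ in }C([0,T];W^{2,4}).
\]
Moreover, $\mu^n$ and the remaining derivatives converge weakly or weakly$^*$ in the spaces of Definition \ref{Def}. Since $|\chi^n|\le1-\delta$, also $F'(\chi^n)\to F'(\chi)$ uniformly. We can therefore pass to the limit in every term of \eqref{sys} and in \eqref{ic}. Assertion (i) follows from \eqref{low}.\hfill$\Box$

\section{Uniqueness of strong solutions}
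At vacuum, the difference of two chemical potentials is hard to control. We avoid estimating it by measuring the phase difference in a density-weighted negative norm.
\begin{Theorem}\label{Th5}
Assume \eqref{coef} and \eqref{FH}. Two strong solutions of \eqref{sys}, \eqref{ic} on $[0,T]$ with the same initial data, of unit mass, coincide.
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{Th5}.} We argue in three steps. Label the solutions by $1$ and $2$, and set
\[
\varrho=\rho_1-\rho_2,\qquad v=u_1-u_2,\qquad\phi=\chi_1-\chi_2,\qquad\zeta=\mu_1-\mu_2.
\]
The dots in $\dot u_2$ and $\dot\chi_2$ refer to the velocity $u_2$. By Definition \ref{Def},
\[
b(t)=1+\|\nabla u_1\|_\infty^2+\|\nabla u_2\|_\infty^2+\|\dot u_2\|_{H^1}^2+\|\dot\chi_2\|_{H^1}^2\in L^1(0,T).
\]
Since $\int\rho_1\chi_1=\int\rho_2\chi_2$, we have $m:=\int\rho_1\phi=-\int\varrho\chi_2$. With $\psi=\phi-m$, Lemma \ref{Lw} gives
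\begin{equation}\label{diffP}
|m|\le\|\varrho\|,\qquad\|\psi\|_{H^1}\le C\|\nabla\phi\|,\qquad\|v\|_{H^1}\le C\big(\|\nabla v\|+\|\sqrt{\rho_1}\,v\|\big).
\end{equation}

\step{Step 1. Density and velocity differences.}
These satisfy
\begin{align*}
&\partial_t\varrho+\dv(\varrho u_1)=-\dv(\rho_2v),\\
&\rho_1(\partial_t+u_1\cdot\nabla)v=\dv\big(2\eta(\chi_1)\mathbb Dv+\lambda(\rho_1)(\dv v)\mathbb I+\mathcal E\big)-\varrho\dot u_2-\rho_1v\cdot\nabla u_2,
\end{align*}
where $|\mathcal E|\le C\big(|\phi||\nabla u_2|+|\varrho|(1+|\nabla u_2|)+|\nabla\phi|\big)$. Since $\nabla u_2\in L^\infty(0,T;L^4)$ and $\rho_2\in L^\infty(0,T;W^{1,q})$,
\[
\|\mathcal E\|\le C\|\nabla\phi\|+Cb^{1/2}\|\varrho\|,\qquad\|\dv(\rho_2v)\|\le C\|v\|_{H^1}.
\]
Also $|\int\varrho\dot u_2\cdot v|\le Cb^{1/2}\|\varrho\|\|v\|_{H^1}$. Test the two equations by $\varrho$ and $v$, and put $Y=\|\varrho\|^2+\|\sqrt{\rho_1}\,v\|^2$. By \eqref{diffP} and Young's inequality,
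\begin{equation}\label{dY}
Y'+\frac{\eta_*}2\|\nabla v\|^2\le C_1\|\nabla\phi\|^2+CbY.
\end{equation}

\step{Step 2. Phase difference.}
Let $j=-\varrho\dot\chi_2-\rho_1v\cdot\nabla\chi_2$ and $h_2=F'(\chi_2)-\mu_2\in L^\infty(0,T;H^1)$. Then $m'=\int j$, and
\begin{align}
&\partial_t(\rho_1\psi)+\dv(\rho_1\psi u_1)=\Delta\zeta+j-\rho_1m',\label{d3}\\
&\rho_1\zeta=-\Delta\phi+\rho_1\big(F'(\chi_1)-F'(\chi_2)\big)+\varrho h_2.\label{d4}
\end{align}
Since $\int\rho_1\psi=0$, we may define $n=\Delta^{-1}(\rho_1\psi)$. We test \eqref{d3} by $-n$. The function $\zeta$ then appears only in $\int\rho_1\zeta\psi$, which we evaluate by \eqref{d4}. This gives
\begin{align*}
\frac12\ddt\|\nabla n\|^2+\|\nabla\phi\|^2
={}&-\int\Delta n\,u_1\cdot\nabla n-\int(j-\rho_1m')n\\
&-\int\rho_1\big(F'(\chi_1)-F'(\chi_2)\big)\psi-\int\varrho h_2\psi=\sum_{i=1}^4N_i.
\end{align*}
Integration by parts gives $|N_1|\le C\|\nabla u_1\|_\infty\|\nabla n\|^2$. Next,
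\[
|N_2|\le C\|j\|_{4/3}\|n\|_4\le C(bY)^{1/2}\|\nabla n\|,\qquad|N_4|\le C\|\varrho\|\,\|\nabla\phi\|.
\]
Both solutions are strictly separated, and $\int\rho_1\psi^2=-\int\nabla n\cdot\nabla\phi$. Hence
\[
|N_3|\le C\int\rho_1\psi^2+Cm^2\le C\|\nabla n\|\,\|\nabla\phi\|+C\|\varrho\|^2.
\]
Altogether,
\begin{equation}\label{dn}
\ddt\|\nabla n\|^2+\|\nabla\phi\|^2\le Cb\big(Y+\|\nabla n\|^2\big).
\end{equation}

\step{Step 3. Conclusion.}
Add $C_1+1$ times \eqref{dn} to \eqref{dY}. Gr\"onwall's inequality shows that $Y$, $\nabla v$ and $\nabla\phi$ vanish. By \eqref{diffP}, $\varrho$, $v$ and $\phi$ vanish. Now \eqref{d3} and \eqref{d4} give $\Delta\zeta=0$ and $\rho_1\zeta=0$, so $\zeta=0$.\hfill$\Box$

\appendix
\section{Existence of local smooth solutions}\label{appA}
For $U=(\rho,u,\chi)$ with $\rho>0$ and $|\chi|<1$, set
\begin{align*}
L&=\|\rho\|_{W^{1,4}}+\|1/\rho\|_\infty+\|u\|_{W^{1,4}}+\|\nabla\chi\|_\infty+\|(1-|\chi|)^{-1}\|_\infty,\\
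\Lambda&=1+\|\nabla u\|_\infty^2+\|\nabla^2\chi\|_\infty^2.
\end{align*}
\begin{Proposition}\label{Ploc}
For smooth data with $\rho_0>0$ and $|\chi_0|<1$, the problem \eqref{sys}, \eqref{ic} has a smooth solution with $\rho>0$ and $|\chi|<1$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{blow}
\sup_{[0,T^*)}L+\int_0^{T^*}\Lambda\dt=\infty.
\end{equation}
\end{Proposition}

\step{A.1 A tame estimate.}
With $\tau=1/\rho$ and $\mu=F'(\chi)-\tau\Delta\chi$, the system reads $\partial_tU=\mathcal N(U)$, where
\[
\mathcal N(U)=\big(-\dv(\rho u),\ -u\cdot\nabla u+\tau\dv\Sigma,\ -u\cdot\nabla\chi+\tau\Delta\mu\big).
\]
Fix an integer $s\ge4$, and give $H^s$ the inner product $(f,g)_s=\int fg+\int\nabla^sf\cdot\nabla^sg$. Put $Z=1+(U,U)_s$ and $H=\|u\|_{H^{s+1}}+\|\chi\|_{H^{s+2}}$. We claim that, for every smooth $U$ with $L<\infty$,
\begin{equation}\label{tame}
(\mathcal N(U),U)_s\le C\Lambda Z,
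\end{equation}
where $C$ depends only on $s$ and on an upper bound for $L$.

Call a function a \emph{remainder} if its $L^2$ norm is at most $\varepsilon H+C_\varepsilon(\Lambda Z)^{1/2}$ for every $\varepsilon>0$. Let $|\alpha|\ge1$, $|\alpha|+|\alpha'|\le s$ and $\vartheta=(|\alpha|-1)/(s-1)$. The Gagliardo-Nirenberg inequalities give
\[
\|\partial^\alpha f\|_{4/(1+\vartheta)}\le C\|\nabla f\|_4^{1-\vartheta}\|f\|_{H^s}^\vartheta,\qquad
\|\partial^{\alpha'}g\|_{4/(1-\vartheta)}\le C\|g\|_{W^{s-1,4}}^{1-\vartheta}\|g\|_\infty^\vartheta.
\]
Since $H^s$ embeds compactly in $W^{s-1,4}$, we deduce
\[
\|\partial^\alpha f\,\partial^{\alpha'}g\|\le\|\nabla f\|_4\big(\varepsilon\|g\|_{H^s}+C_\varepsilon\|g\|_\infty\big)+C\|f\|_{H^s}\|g\|_\infty.
\]
Let $f$ be a smooth function of $(\rho,\chi)$, and let $g$ be a component of $\nabla u$, $\Delta\chi$, $\Sigma$ or $\mu$. Moser's product and composition estimates give
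\[
\|\nabla f\|_4\le C,\quad\|f\|_{H^s}\le CZ^{1/2},\quad\|g\|_\infty\le C\Lambda^{1/2},\quad\|g\|_{H^s}\le C\big(H+(\Lambda Z)^{1/2}\big).
\]
Thus $\partial^\alpha f\,\partial^{\alpha'}g$ is a remainder. So are the derivatives of order at most $s$ of $P$, $\mathbb K$ and $F'(\chi)$, and those of order at most $s-1$ of $u\cdot\nabla u$ and $u\cdot\nabla\chi$. By the Leibniz rule, modulo remainders,
\begin{align*}
\nabla^s\mathcal N_1&\equiv-u\cdot\nabla\nabla^s\rho-\rho\nabla^s\dv u,\\
\nabla^{s-1}\mathcal N_2&\equiv\tau\eta\Delta w+\tau(\eta+\lambda)\nabla\dv w,\qquad w=\nabla^{s-1}u,\\
\nabla^{s-2}\mathcal N_3&\equiv-\tau^2\Delta^2\nabla^{s-2}\chi.
\end{align*}

To compute the top-order part of $(\mathcal N,U)_s$, we pair these with $\nabla^s\rho$, $-\Delta w$ and $\Delta^2\nabla^{s-2}\chi$, respectively. The first principal part contributes at most $C\Lambda^{1/2}Z+CHZ^{1/2}$. For the second, $\Delta w=\nabla\dv w+\nabla^\perp\curl w$ gives, with $f=\tau(\eta+\lambda)$,
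\[
-\int f\,\nabla\dv w\cdot\Delta w\le\int\dv w\,\nabla f\cdot\nabla^\perp\curl w,
\]
and $\dv w\,\nabla f$ is a remainder. The terms $-\int\tau\eta|\Delta w|^2-\int\tau^2|\Delta^2\nabla^{s-2}\chi|^2$ are at most $-cH^2+CZ$. The $L^2$ part of the inner product is at most $CZ^{1/2}(H+(\Lambda Z)^{1/2})$. Choosing $\varepsilon$ small proves \eqref{tame}.

\step{A.2 Construction and continuation.}
Let $\mathbb P_n$ be the projection onto Fourier modes of size at most $n$. For large $n$, solve the system of ordinary differential equations
\[
\partial_tU_n=\mathbb P_n\mathcal N(U_n),\qquad U_n(0)=\mathbb P_nU_0.
\]
As $\mathbb P_n$ is orthogonal in $H^s$, \eqref{tame} gives $Z'\le C\Lambda Z$ for $U_n$.

For $s=4$ we have $\Lambda\le CZ$, and $\|\partial_tU_n\|$ is bounded in terms of $L$ and $Z$. While these two quantities stay bounded, interpolation gives $\|U_n(t)-U_n(0)\|_{H^2}\le Ct^{1/2}$, which controls $\min\rho_n$ and $\max|\chi_n|$. By a continuity argument, $L$ and $Z$ stay bounded on an interval $[0,T_0]$, where $T_0>0$ depends only on $\|U_0\|_{H^4}$, $\min\rho_0$ and $\max|\chi_0|$.

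On this interval, \eqref{tame} bounds every $H^s$ norm. A subsequence therefore converges to a solution, which is smooth in $x$, and in $t$ by the equations. If $T^*<\infty$ and \eqref{blow} fails, then \eqref{tame} bounds $\|U\|_{H^4}$ on $[0,T^*)$. Restarting close to $T^*$ extends the solution, which is a contradiction.\hfill$\Box$

\section{Extension to the Landau potential}\label{appB}
Let $F(s)=\frac14(s^2-1)^2$, so that $\Phi(s)=\frac14(s^4+1)$ and $\theta_0=1$. Suppose that $\eta\in C^\infty(\mathbb R)$, that $\eta\ge\eta_*$, and that $\eta$ and $\eta'$ are bounded. Then Theorems \ref{Th3}, \ref{Th4} and \ref{Th5} hold with all references to $|\chi|<1$ removed, and with $|\chi_*|$ in place of $(1-|\chi_*|)^{-1}$ in $M_0$. The following changes suffice.

The bound for $\|\chi\|_{H^1}$ in \eqref{basic} comes from \eqref{energy} and \eqref{poin}. The inequality $|\Phi'(s)|\le C\Phi'(s)(s-\chi_*)+C$ now holds on $\mathbb R$. In Step 1 of Section 3, the product $(\tilde\mu-\langle\tilde\mu\rangle)(\chi-\chi_*)$ is estimated by \eqref{poin} for both factors. Steps 2, 3, 5 and 6 use only $\Phi''\ge0$ and the bounds on $\eta$ and $\eta'$. Step 4 is omitted, because \eqref{basic} and \eqref{phase} already give $\|\chi\|_\infty\le C$. This bound replaces strict separation in Sections 4 and 5, and $\|\chi\|_\infty$ replaces the last term of $L$ in Appendix \ref{appA}.

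\end{document}
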